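\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Berry--Esseen bounds for random sums with a dependent index via Stein's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen theorem for i.i.d.\ sums that are stopped when the sample first acquires a monotone property. The number of terms $N$ may depend on the summands, and need not be concentrated or have a limit law. For bounded summands, the errors in the normal approximation of the randomly normalised sum and in the mixed normal approximation of the sum itself are $O((\E[N])^{-1/2})$, uniformly over all monotone properties. Under a third moment assumption the bound has one further term, which measures the size of the last summand and cannot be removed. The proof rests on a Stein identity that extends Wald's identity. As applications, we obtain a Berry--Esseen bound for additive functionals of an arbitrary irreducible recurrent Markov chain on a countable space, the exact rate $(\log n)^{-1/2}$ in the Laplace limit theorem for planar random walk, and the exact rate $n^{-1/4}$ in Dobrushin's theorem.
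\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60F05; 60G40; 60J55; 62E17

\section{Introduction}

Let $S_k=X_1+\cdots+X_k$ be a sum of independent and identically distributed (i.i.d.) random variables with mean zero and variance one. If $N$ is a large random index that is independent of the summands, then $S_N$ is close in distribution to $\sqrt NZ$. Here and below, $Z$ is a standard normal random variable, independent of everything else, with distribution function $\Phi$ and density $\phi$. A geometric index leads in this way to the random variable $\Lambda=\sqrt{\mathcal E}Z$, where $\mathcal E$ is standard exponential. This has the Laplace density $2^{-1/2}\ee^{-\sqrt2|x|}$ \cite[Proposition 2.2.1]{kkp}.

For an independent index, the accuracy of such approximations is well understood. Pike and Ren \cite{pike} adapted Stein's method \cite{stein} to the Laplace distribution. Gaunt \cite{gaunt} developed their framework to give bounds of optimal order for geometric sums in the Kolmogorov and Wasserstein distances,
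\begin{align*}
\dK(U,U')&=\sup_{x\in\R}|\PP(U\leq x)-\PP(U'\leq x)|,\\
\dW(U,U')&=\sup_{\|h'\|_\infty\leq1}|\E[h(U)]-\E[h(U')]|;
\end{align*}
see \cite{dgs} for the asymmetric case. One may also condition on $N$ and use the classical Berry--Esseen theorem, as in \cite{dobler12}. The main attraction of Stein's method, however, is its ability to handle dependence, and in many natural random sums the index is determined by the same observations as the summands. The difficulty of this case is pointed out by D\"obler \cite{dobler15}.

A basic example is an additive functional of a recurrent Markov chain. Up to an incomplete last term, it is a sum over excursions, and the number of terms is determined by the lengths of those same excursions. For planar random walk the limit is again Laplace. For simple random walk on the line it is the normal variance mixture found by Dobrushin \cite{dobrushin}. Limit theorems of this type hold when the Green function of the chain varies regularly \cite{kesten,chen,hl}.

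In this paper, we show that a simple structural property of the index can take the place of independence. Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ elements of a measurable space $E$, and let $\mathcal F_k=\sigma(\xi_1,\ldots,\xi_k)$. We call
\[N=\min\{k\geq1:(\xi_1,\ldots,\xi_k)\in A_k\}\]
a \emph{monotone stopping rule} if $\PP(N<\infty)>0$ and the measurable sets $A_k\subset E^k$ satisfy
\begin{equation}\label{mono}
A_k\text{ is invariant under permutations},\qquad A_k\times E\subset A_{k+1}.
\end{equation}
Thus $N$ is the first time that the unordered sample has a property which cannot be lost by adding points. Examples are constants, the time of the $r$-th visit to a given set, the time of the first repeated value, the time at which i.i.d.\ random edges first form a connected graph, and every renewal time
\[\min\{k:\tau(\xi_1)+\cdots+\tau(\xi_k)>t\},\qquad\tau\geq0,\quad\PP(\tau(\xi)>0)>0.\]
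A monotone stopping rule has finite moments of all orders (Lemma \ref{lemN}), and we write $m=\E[N]$.

For measurable $g:E\to\R$, put $g_i=g(\xi_i)$, $S_k(g)=g_1+\cdots+g_k$, $\E[g]=\E[g(\xi)]$ and $\|g\|_r=(\E[|g|^r])^{1/r}$. We fix a function $X$ with $\E[X]=0$ and $\E[X^2]=1$, and let $S_k=S_k(X)$. No relation between $X$ and the sets $A_k$ is assumed. The following is our main result. The reader may take $V=|X|$ and $Y=S_N$ at first; the extra freedom allows for an incomplete last term.

\begin{theorem}\label{main}
Let $N$ be a monotone stopping rule. Let $V\geq|X|$ be a function on $E$ with $\rho=\E[V^3]<\infty$, and let $D$ be a constant such that
\begin{equation}\label{defD}
\E[V_N\,|\,\mathcal F_k]\leq D\quad\text{almost surely on }\{N>k\},\qquad k\geq0.
\end{equation}
Then, for every random variable $Y$ with $|Y-S_N|\leq V_N$,
\begin{equation}\label{kol}
\dK\bigg(\frac{Y}{\sqrt N},Z\bigg)\leq\frac{C(\rho+D)}{\sqrt m},\qquad
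\dK\big(Y,\sqrt NZ\big)\leq\frac{C(\rho+D)}{\sqrt m},
\end{equation}
where $C$ is an absolute constant. More generally, if $|v_k|\leq1$ and $|v_{k+1}-v_k|\leq1/k$ for all $k\geq1$, then
\begin{equation}\label{weighted}
\sup_{x\in\R}\big|\E\big[v_N\{\one(Y\leq x\sqrt N)-\Phi(x)\}\big]\big|\leq\frac{C(\rho+D)}{\sqrt m}.
\end{equation}
In the Wasserstein distance,
\begin{equation}\label{wass}
\dW\bigg(\frac{S_N}{\sqrt m},\sqrt{\frac Nm}Z\bigg)\leq\frac1{\sqrt m}\bigg(\E[|X|^3]+\frac12+\frac32\E|X_N|\bigg).
\end{equation}
\end{theorem}

Inequality (\ref{weighted}) says that $Y/\sqrt N$ is nearly independent of bounded Lipschitz functions of $\log N$. The only price of dependence in the theorem is the size of the last summand, and this can be bounded without any knowledge of the rule.

\begin{corollary}\label{coruni}
Let $N$ be a monotone stopping rule, and let $\Delta$ be the larger of $\dK(S_N/\sqrt N,Z)$ and $\dK(S_N,\sqrt NZ)$. Then
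\begin{equation}\label{uni}
\Delta\leq\frac{C\|X\|_\infty}{\sqrt m}\qquad\text{and}\qquad\Delta\leq C\bigg(\frac{\E[|X|^3]}{\sqrt m}\bigg)^{1/3}.
\end{equation}
With no assumption on $X$ beyond $\E[X]=0$ and $\E[X^2]=1$, we have $S_N/\sqrt N\to_dZ$ along every sequence of monotone stopping rules for which $m\to\infty$.
\end{corollary}

\begin{corollary}\label{corlap}
In the setting of Theorem \ref{main}, let $p=\PP(N=1)$. Then $mp\leq1$ and
\begin{equation}\label{lap}
\dK\bigg(\frac Y{\sqrt m},\Lambda\bigg)\leq\frac{C(\rho+D)}{\sqrt m}+2(1-mp).
\end{equation}
\end{corollary}

\begin{remark}\label{remsharp}
The order $m^{-1/2}$ is exact for every rule when $X$ is bounded and integer-valued, since then $\dK(S_N,\sqrt NZ)\geq c/\sqrt m$ for an absolute constant $c>0$. The linear dependence on $D$ in (\ref{kol}) and the exponent $1/3$ in (\ref{uni}) are also optimal. These assertions are proved at the end of Section \ref{sec3}.

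Neither condition in (\ref{mono}) can be dropped. For simple random walk, the first time $N$ at which $|S_k|=n$ can be described either by symmetric sets or by nested sets, and $\dK(S_N,\sqrt NZ)\geq1/4$ for all $n$.
\end{remark}

We now turn to Markov chains. Let $(M_n)_{n\geq0}$ be an irreducible recurrent chain on a countable set, started at a state $o$, and let $\pi$ be its invariant measure with $\pi(o)=1$. For $b\neq o$, let $q_b$ be the probability that the chain started at $b$ visits $o$ before returning to $b$, and set $q_o=1$. Define
\[L_n=\sum_{k=0}^n\one(M_k=o),\quad a_n=\E[L_n],\quad Y_n=\sum_{k=0}^nf(M_k),\quad\|f\|_*=\sum_b\frac{|f(b)|}{q_b}.\]
In particular, $\|f\|_*<\infty$ whenever $f$ has finite support. Let $\sigma^2$ be the variance of the sum of $f$ over one excursion from $o$.

\begin{theorem}\label{chain}
Suppose that $\|f\|_*<\infty$, $\sum_bf(b)\pi(b)=0$ and $\sigma>0$. Then, for all $n\geq1$ and an absolute constant $C$,
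\begin{align}
\dK\bigg(\frac{Y_n}{\sigma\sqrt{L_n}},Z\bigg)+\dK\big(Y_n,\sigma\sqrt{L_n}Z\big)&\leq\frac{C\|f\|_*^3}{\sigma^3\sqrt{a_n}},\label{chain1}\\
\dK\bigg(\frac{Y_n}{\sigma\sqrt{a_n}},\Lambda\bigg)&\leq\frac{C\|f\|_*^3}{\sigma^3\sqrt{a_n}}+\frac{2(a_{3n}-a_n)}{a_n}.\label{chain2}
\end{align}
For every irreducible recurrent random walk on $\mathbb Z^2$,
\begin{equation}\label{plane}
\dK\bigg(\frac{Y_n}{\sigma\sqrt{a_n}},\Lambda\bigg)=O(a_n^{-1/2}).
\end{equation}
For simple random walk on $\mathbb Z$, with $Z'$ an independent copy of $Z$,
\begin{equation}\label{line}
\dK\bigg(\frac{Y_n}{\sigma n^{1/4}},\sqrt{|Z'|}Z\bigg)=O(n^{-1/4}).
\end{equation}
If $f$ is integer-valued, then the orders in (\ref{plane}) and (\ref{line}) are exact.
\end{theorem}

For a planar walk with finite variance, $a_n$ is of order $\log n$, so the rate in (\ref{plane}) is $(\log n)^{-1/2}$. Inequality (\ref{chain1}) involves no mixing condition, no moment of the return time and no regular variation. It applies even when $Y_n/\sqrt{a_n}$ has no limit law.

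Let us compare these results with earlier work. The classical theory of dependent indices \cite{anscombe,renyi} assumes that the rescaled index converges in probability. Landers and Rogge \cite{lr76} obtained the rate $\sqrt{\epsilon_n}$ for indices with $\PP(|N_n/n-1|>\epsilon_n)=O(\sqrt{\epsilon_n})$, where $\epsilon_n\geq1/n$. This gives at best $n^{-1/4}$ for an index with fluctuations of order $\sqrt n$, and it gives nothing in the Laplace regime. They also showed that there is no general rate when the limit of $N_n/n$ is random and depends on the summands \cite{lr77}. The Berry--Esseen bounds of Bolthausen \cite{bolthausen} and of Guo and Peterson \cite{gp} for regenerative sums require moments of the regeneration times, and so exclude null recurrent chains. We know of no earlier bound for general monotone rules or general recurrent chains, and of no earlier proof of the rates (\ref{plane}) and (\ref{line}).

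If $N$ is the first index at which $\xi_i$ falls in a set $A$ of probability $p$, then $mp=1$ and (\ref{lap}) gives
\[\dK(\sqrt pS_N,\Lambda)\leq C\sqrt p\,\big(\E[|X|^3]+\E[|X(\xi)|\,|\,\xi\in A]\big).\]
When $X(\xi)$ is independent of $\{\xi\in A\}$, this is the rate of \cite{dobler12,gaunt}. In that special case those papers give explicit constants and allow summands with different laws, which our Kolmogorov bounds do not.

Section \ref{sec2} contains the two main tools, a Stein identity (Theorem \ref{identity}) and a concentration inequality derived from it (Theorem \ref{conc}). Theorem \ref{main} and its corollaries are proved in Section \ref{sec3}, and Theorem \ref{chain} in Section \ref{sec4}. Section \ref{sec5} supplies the estimates that we need for the normal Stein equation when the variance is allowed to vary. Throughout, $C$ denotes an absolute constant whose value may change from line to line.

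\section{Stein's method for monotone stopping rules}\label{sec2}

In this section and the next, $N$ is a monotone stopping rule. By (\ref{mono}), the event $\{N\leq k\}$ equals $\{(\xi_1,\ldots,\xi_k)\in A_k\}$, so it is symmetric in $\xi_1,\ldots,\xi_k$. Our first lemma uses the block argument from the threshold theorem of Bollob\'as and Thomason \cite{bt}.

\begin{lemma}\label{lemN}
All moments of $N$ are finite, and $\PP(N\leq k)\leq k/m$ for all real $k\geq0$.
\end{lemma}

\begin{proof}
We may take $k$ to be a positive integer. If $N>jk$, then none of the first $j$ disjoint blocks of $k$ observations lies in $A_k$. Hence $\PP(N>jk)\leq\PP(N>k)^j$. This gives geometric tails, and also $m\leq k\sum_{j\geq0}\PP(N>jk)\leq k/\PP(N\leq k)$.
\end{proof}

For $a:E\to\R$ and $F:\R\times\mathbb N\to\R$, define
\[T_aF(s,k)=\E[a(\xi)F(s+X(\xi),k+1)].\]
Inside an expectation, a function on $\R\times\mathbb N$ that is written without arguments is evaluated at $(S_N,N)$.

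\begin{theorem}\label{identity}
Suppose that $\|a\|_2$ and $\|g\|_2$ are finite and that $F$ is bounded and measurable. Then
\begin{equation}\label{recip}
\E\big[g_N\{S_N(a)F-NT_aF\}\big]=\E\big[a_N\{S_N(g)F-NT_gF\}\big].
\end{equation}
\end{theorem}

\begin{remark}
Taking $g=1$ and $F=1$ gives Wald's identity. The proof uses the exchangeability of the observations that precede the last one. This fact is familiar from unbiased estimation under a cost constraint; see Pathak \cite{pathak} and Glynn and Heidelberger \cite{gh}.
\end{remark}

\begin{proof}
Since $\E[N^2]<\infty$, Wald's second identity shows that $S_N(|a|)$ and $S_N(|g|)$ are square integrable. All the expectations therefore converge absolutely. Put $I_k=\one(N>k)$ and $F_k=F(S_k,k)$. For $k\geq2$, symmetry in $\xi_1,\ldots,\xi_{k-1}$ gives
\[\E[g_NS_{N-1}(a)F;\,N=k]=(k-1)\E[a_{k-1}g_kF_k(I_{k-1}-I_k)].\]
Since $\xi_k$ is independent of $\mathcal F_{k-1}$, we also have
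\[\E[g_NNT_aF;\,N=k-1]=(k-1)\E[g_{k-1}a_kF_k(I_{k-2}-I_{k-1})].\]
On subtracting and summing over $k$, we find that the left-hand side of (\ref{recip}) is the sum of $\E[a_Ng_NF]$ and
\[\sum_{k\geq2}(k-1)\E\big[F_k\{(a_{k-1}g_k+g_{k-1}a_k)I_{k-1}-a_{k-1}g_kI_k-g_{k-1}a_kI_{k-2}\}\big].\]
The variables $F_k$, $I_k$ and $I_{k-2}$ are unchanged when $\xi_{k-1}$ and $\xi_k$ are swapped. Each term of the series is thus symmetric in $a$ and $g$.
\end{proof}

Let $X'$ be a copy of $X(\xi)$. Let $X^*$ have its zero bias distribution \cite{gr} and $X^L$ its centered equilibrium distribution \cite{pike}. These two laws have densities, and satisfy
\[\E[X'\varphi(X')]=\E[\varphi'(X^*)],\qquad\E[\varphi(X')]-\varphi(0)=\tfrac12\E[\varphi''(X^L)]\]
whenever $\varphi'$ is bounded and Lipschitz. Moreover, $\E|X^*|=\frac12\E[|X|^3]$. We take all three variables to be independent of the $\xi_i$. Primes on $F$ denote derivatives in $s$, and $\nabla F(s,k)=F(s,k+1)-F(s,k)$.

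\begin{corollary}\label{corstein}
Suppose that $F$ and $F'$ are bounded, and that $F'(\cdot,k)$ is Lipschitz uniformly in $k$. Then
\begin{align}
\E[NF'-S_NF]&=\E\big[N\{F'(S_N,N)-F'(S_N+X^*,N)\}\big]\nonumber\\
&\quad+\tfrac12\E\big[NX_NF''(S_N+X^L,N)\big]\nonumber\\
&\quad+\E\big[N(X_N-X')\nabla F(S_N+X',N)\big].\label{steinid}
\end{align}
\end{corollary}

\begin{proof}
With $a=X$ and $g=1$, identity (\ref{recip}) reads
\[\E[S_NF]=\E[NT_XF]-\E[NX_N(T_1F-F)].\]
It remains to substitute
\begin{align*}
T_XF(s,k)&=\E[F'(s+X^*,k)]+\E[X'\nabla F(s+X',k)],\\
(T_1F-F)(s,k)&=\tfrac12\E[F''(s+X^L,k)]+\E[\nabla F(s+X',k)].\qedhere
\end{align*}
\end{proof}

Corollary \ref{corstein} is enough for the Wasserstein bound. For the Kolmogorov bounds we must show that $S_N$ is spread out, even after weighting by $|X_N|$. For the rest of the section we work under the assumptions of Theorem \ref{main}. Note that $\rho\geq1$ and $\E[V_N]\leq D$.

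\begin{lemma}\label{lemlast}
If $(U_k)_{k\geq0}$ is non-negative, non-decreasing and adapted, then
\begin{equation}\label{last1}
\E[V_NU_{N-1}]\leq D\,\E[U_{N-1}].
\end{equation}
Also, for all real $k\geq0$,
\begin{equation}\label{last2}
\E[V_N;\,N\leq k]\leq4Dk/m.
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{last1}), write $U_{N-1}=\sum_{k\geq0}(U_k-U_{k-1})\one(N>k)$, with $U_{-1}=0$, and apply (\ref{defD}) to each term.

For (\ref{last2}), we may take $k$ to be an integer. Let $(\xi_i')$ be an independent copy of $(\xi_i)$, put $A_0=\emptyset$, and define
\begin{align*}
\mu_j&=\sum_{i\geq0}\PP'\big((\xi_1,\ldots,\xi_j,\xi_1',\ldots,\xi_i')\notin A_{j+i}\big),\\
\lambda_j&=\E'\big[V(\xi_1');\,(\xi_1,\ldots,\xi_j,\xi_1')\in A_{j+1}\big],
\end{align*}
where $\PP'$ and $\E'$ act on the copy only. Thus $\mu_j=\E[(N-j)^+\,|\,\mathcal F_j]$. By (\ref{mono}), both are symmetric functions of $\xi_1,\ldots,\xi_j$, the sequence $\mu_j$ is non-increasing, and the sequence $\lambda_j$ is non-decreasing.

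It follows that $\zeta=\min\{j\geq1:\mu_j\leq m/2\}$ is itself a monotone stopping rule, with $\zeta\leq N$. Since $m=\E[\zeta]+\E[\mu_\zeta]$, we have $\E[\zeta]\geq m/2$. Lemma \ref{lemN} then gives $\PP(\zeta\leq k)\leq2k/m$. Next, on $\{N>j\}$,
\[D\geq\E[V_N\,|\,\mathcal F_j]=\E\bigg[\sum_{i\geq j}\lambda_i\one(N>i)\,\Big|\,\mathcal F_j\bigg]\geq\lambda_j\mu_j.\]
Hence $\lambda_j\leq2D/m$ on $\{\zeta>j\}$. Separating the cases $\zeta=N$ and $\zeta<N$, and using (\ref{defD}) in the second, we obtain
\[\E[V_N;\,N\leq k]\leq\sum_{j=0}^{k-1}\E[\lambda_j;\,\zeta>j]+D\,\PP(\zeta\leq k)\leq\frac{4Dk}m.\qedhere\]
\end{proof}

We shall treat each dyadic range of values of $N$ separately. For real $K>0$, set
\[b_K=K^{-1/2}\min\{1,K/m\}^{3/5},\qquad\tn g=\|g\|_2+\rho^{-1/5}\|g\|_{5/2}.\]
Because $3/5>1/2$, summing two geometric series shows that
\begin{equation}\label{bsum}
\sum_{j\geq0}b_{2^jK}\leq C/\sqrt m\qquad\text{for all }K>0.
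\end{equation}
The Cauchy--Schwarz inequality gives $\E[|X|^{5/2}]\leq\rho^{1/2}$, and so $\tn X\leq2$.

\begin{lemma}\label{lemmom}
Let $K\geq\rho^2$ and $\E[g]=0$. Then
\begin{gather}
\PP(N\leq9K)\leq C\sqrt Kb_K,\qquad\E[V_N;\,N\leq9K]\leq CD\sqrt Kb_K,\label{mom0}\\
\E[|S_N(g)|;\,N\leq9K]\leq CKb_K\tn g,\label{mom1}\\
\E[V_N|S_{N-1}(g)|;\,N\leq9K]\leq CDKb_K\tn g.\label{mom2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds (\ref{mom0}) follow from Lemma \ref{lemN}, (\ref{last2}) and $\E[V_N]\leq D$. By the inequalities of Doob and Rosenthal \cite{rosenthal},
\[\Big\|\max_{k\leq9K}|S_k(g)|\Big\|_{5/2}\leq C\big(K^{1/2}\|g\|_2+K^{2/5}\|g\|_{5/2}\big)\leq C\sqrt K\,\tn g.\]
H\"older's inequality now gives (\ref{mom1}). It also bounds the left-hand side of (\ref{mom2}) by
\[\big(\E[V_N;\,N\leq9K]\big)^{3/5}\big(\E[V_NU_{N-1}]\big)^{2/5},\qquad U_k=\max_{j\leq k\wedge9K}|S_j(g)|^{5/2}.\]
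The first factor is at most $CD^{3/5}\sqrt Kb_K$ by (\ref{last2}) and $\E[V_N]\leq D$. The second is at most $CD^{2/5}\sqrt K\,\tn g$ by (\ref{last1}).
\end{proof}

From now on, we put
\[\ell=50\rho,\qquad J_K=\{K/2\leq N\leq4K\}.\]
The next proof applies a Stein identity to a monotone ramp function, as in the concentration inequality approach for independent summands \cite{cs,cgs}. The symmetry of (\ref{recip}) is what allows us to include a weight that depends on the last observation.

\begin{theorem}\label{conc}
Let $K\geq\rho^2$, and let $(x_k)_{k\geq0}$ be real numbers with $|x_{k+1}-x_k|\leq1/\ell$. Then
\begin{align}
\sup_{u\in\R}\E\big[(\rho+|X_N|)\one(|S_N-x_N-u|\leq\ell);\,J_K\big]&\leq C\ell(\rho+D)b_K,\label{conc1}\\
\PP\big(|S_N-x_N|\leq\ell+V_N,\;J_K\big)&\leq C(\rho+D)b_K.\label{conc2}
\end{align}
\end{theorem}

\begin{proof}
We first construct a bounded substitute for $X$. Let $\alpha=\E[X^+]=\E[X^-]$ and $\alpha_\pm=\E[X^\pm\wedge\rho]$. Since $1\leq\E|X|\,\E[|X|^3]$, we have $\alpha\geq1/(2\rho)$. The inequality $(y-\rho)^+\leq4y^3/(27\rho^2)$, $y\geq0$, then gives $2\alpha/3\leq\alpha_\pm\leq\alpha$. Define
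\[\chi=\frac\alpha{\alpha_+}(X^+\wedge\rho)-\frac\alpha{\alpha_-}(X^-\wedge\rho).\]
This function has mean zero and the same sign as $X$, and it satisfies $|X|\wedge\rho\leq|\chi|\leq\frac32(|X|\wedge\rho)$. Using also that $(y^2-\rho^2)^+\leq y^3/(2\rho)$ for $y\geq0$, we obtain
\begin{equation}\label{chi}
|\chi|\leq2\rho,\qquad\tn\chi\leq3,\qquad\E[|\chi|(|X|\wedge\rho)]\geq\tfrac12.
\end{equation}

Let $\omega(k)=\min\{1,(2-k/(4K))^+\}$ and $W=N\omega(N)/K$. Then $0\leq W\leq8$, and $W\geq1/2$ on $J_K$. For $g\geq0$ with $\tn g<\infty$, define
\begin{align*}
Q(g)&=\frac1\ell\sup_{u\in\R}\E\big[g_NW\one(|S_N-x_N-u|\leq\ell)\big],\\
B(g)&=\frac1K\E\big[g_N|S_N(\chi)|;\,N\leq9K\big].
\end{align*}
Both are finite. By Lemma \ref{lemmom}, (\ref{chi}) and $\rho\leq\sqrt K$,
\begin{equation}\label{Bbd}
B(1)\leq Cb_K,\qquad B(V)\leq CDb_K.
\end{equation}
We claim that
\begin{equation}\label{Qbd}
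Q(1)\leq Cb_K,\qquad Q(g)\leq C\big(B(g)+\rho b_K\tn g\big).
\end{equation}

Let $\psi(-\infty)=0$, and let $\psi'$ be the continuous function that equals $1/\ell$ on $[-2\ell,2\ell]$, vanishes outside $[-3\ell,3\ell]$ and is linear in between. Then $0\leq\psi\leq5$. Fix $u$, and put $R=S_N-x_N-u$. Covering $[-3\ell,3\ell]$ by three intervals of length $2\ell$ shows that, for every real $y$,
\begin{equation}\label{psibd}
\E[W\psi'(R+y)]\leq3Q(1),\qquad\E[W|\psi''(R+y)|]\leq3Q(1)/\ell.
\end{equation}
We apply Theorem \ref{identity} with $a=\chi$ and
\[F(s,k)=K^{-1}\omega(k-1)\psi(s-x_{k-1}-u).\]
With $\bar g=g-\E[g]$, the identity becomes
\begin{align}
\E[g_NNT_\chi F]&=\E[g_NS_N(\chi)F]-\E[\chi_NS_N(\bar g)F]\nonumber\\
&\quad+\E[\chi_NNT_{\bar g}F]+\E[g]\,\E[\chi_NN(T_1F-F)].\label{four}
\end{align}
Let $\E_\xi$ denote integration over $\xi$ alone. For any function $a$ with mean zero,
\begin{equation}\label{Ta}
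NT_aF(S_N,N)=W\,\E_\xi\big[a(\xi)\{\psi(R+X(\xi))-\psi(R)\}\big].
\end{equation}
When $a=\chi$, the integrand is non-negative, and it is at least $|\chi|(|X|\wedge\ell)/\ell$ if $|R|\leq\ell$. By (\ref{chi}), the left-hand side of (\ref{four}) is therefore at least $\E[g_NW\one(|R|\leq\ell)]/(2\ell)$.

We now bound the four terms on the right of (\ref{four}). Since $|F(s,k)|\leq5K^{-1}\one(k\leq9K)$, the first is at most $5B(g)$. By (\ref{mom1}), the second is at most $C\rho b_K\tn{\bar g}$. By (\ref{Ta}) and (\ref{psibd}), the third is at most
\[6\rho\,Q(1)\,\E|\bar gX|\leq6\rho\,Q(1)\tn{\bar g}.\]
For the fourth, let $\tilde R=R+x_N-x_{N-1}$ and write
\begin{align*}
N(T_1F-F)(S_N,N)&=W\,\E_\xi[\psi(R+X(\xi))-\psi(R)]+W\{\psi(R)-\psi(\tilde R)\}\\
&\quad+(N/K)\{\omega(N)-\omega(N-1)\}\psi(\tilde R).
\end{align*}
By Taylor's formula and (\ref{psibd}), the first part has mean absolute value at most $3Q(1)/(2\ell)$. The second is bounded in absolute value by $\ell^{-2}W\one(|R|\leq4\ell)$, whose mean is at most $4Q(1)/\ell$. The third has mean absolute value at most $C\PP(N\leq9K)/K\leq Cb_K/\rho$. Since $|\chi|\leq2\rho$ and $\ell=50\rho$, the fourth term of (\ref{four}) is at most $\E[g](Q(1)/4+Cb_K)$.

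Taking the supremum over $u$, we arrive at
\[\tfrac12Q(g)\leq5B(g)+C\rho\tn{\bar g}\big(b_K+Q(1)\big)+\E[g]\big(\tfrac14Q(1)+Cb_K\big).\]
For $g=1$ we have $\bar g=0$, and rearranging gives the first bound in (\ref{Qbd}). The second follows by substituting this back, because $\tn{\bar g}\leq2\tn g$ and $\E[g]\leq\rho\tn g$.

By (\ref{Bbd}) and (\ref{Qbd}), we have $\rho Q(1)+Q(|X|)\leq C(\rho+D)b_K$, which proves (\ref{conc1}). For (\ref{conc2}), let $y_j=2^j\ell$ and $g^{(j)}=\one(V>y_j)$, $j\geq0$. Splitting according to whether $V_N\leq\ell$ or $y_j<V_N\leq2y_j$ gives
\[\E[W\one(|S_N-x_N|\leq\ell+V_N)]\leq2\ell Q(1)+3\sum_{j\geq0}y_jQ(g^{(j)}).\]
Since $\sum_jy_jg^{(j)}\leq2V$ and $B$ is linear, $\sum_jy_jB(g^{(j)})\leq2B(V)$. Also, $\PP(V(\xi)>y)\leq\rho/y^3$, so that
\[\sum_{j\geq0}y_j\tn{g^{(j)}}\leq\sum_{j\geq0}\big\{(\rho/y_j)^{1/2}+(\rho/y_j)^{1/5}\big\}\leq C.\]
Inequality (\ref{conc2}) now follows from (\ref{Bbd}) and (\ref{Qbd}).
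\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We first prove a version of the Kolmogorov bounds in which $N$ is confined to one dyadic range.

\begin{theorem}\label{local}
In the setting of Theorem \ref{main}, let $K\geq\ell^2$ and $x\in\R$. Suppose either that $x_t=x$ for all $t>0$, or that $x_t=x\sqrt t$ and $K\geq\ell^2x^2$. Let $(w_k)$ vanish outside $[K,4K]$ and satisfy $|w_k|\leq1$ and $|w_{k+1}-w_k|\leq3/K$. Then
\[\big|\E\big[w_N\{\one(Y\leq x_N)-\Phi(x_N/\sqrt N)\}\big]\big|\leq C(\rho+D)b_K.\]
\end{theorem}

\begin{proof}
On $[K/2,5K]$, the function $t\mapsto x_t$ has slope at most $1/\ell$ in absolute value. We may therefore apply Theorem \ref{conc} to its continuous extension that is constant on each side of this interval. Thus (\ref{conc1}) and (\ref{conc2}) hold.

Let $h(y)=(2\ell)^{-1}\int_{-\ell}^\ell\one(y\leq u)\dd u$ and $c_t=\E[h(\sqrt tZ-x_t)]$. Then
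\begin{gather*}
|\one(Y\leq x_N)-h(S_N-x_N)|\leq\one(|S_N-x_N|\leq\ell+V_N),\\
|\Phi(x_t/\sqrt t)-c_t|\leq\ell/\sqrt t.
\end{gather*}
By (\ref{conc2}) and (\ref{mom0}), it is enough to bound $\E[w_N\{h(S_N-x_N)-c_N\}]$.

Let $G$, $H$ and $\nu$ be as in Lemma \ref{lemK} below, and set $F(s,k)=w_kG(s,k)$. The quantity to be bounded is then $\E[NF'-S_NF]$. Since
\[\nabla F(s,k)=w_{k+1}\nabla G(s,k)+(w_{k+1}-w_k)G(s,k),\]
that lemma shows that Corollary \ref{corstein} applies, and that $k|F''(s,k)|$ and $k|\nabla F(s,k)|$ are both at most
\[CH(s-x_k)\one(K/2\leq k\leq4K),\]
where $H(y)=K^{-1/2}+\ell^{-1}\nu([y-\ell,y+\ell])$. The bound on $F''$ holds for almost every $s$, which is all that is needed in (\ref{steinid}). Integrating (\ref{conc1}) against the probability measure $\nu$ and using (\ref{mom0}), we get
\[\Gamma:=\sup_{y\in\R}\E\big[(\rho+|X_N|)H(S_N-x_N+y);\,J_K\big]\leq C(\rho+D)b_K.\]
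Now condition on $X^*$, $X^L$ and $X'$ in (\ref{steinid}). In absolute value, the three terms are at most $C\Gamma\E|X^*|/\rho$, $C\Gamma$ and $C\Gamma(1+\E|X'|/\rho)$, respectively. As $\E|X^*|\leq\rho/2$ and $\E|X'|\leq1\leq\rho$, the proof is complete.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
For (\ref{kol}) and (\ref{weighted}) we may assume that $\delta=\rho/\sqrt m\leq1$. Put $K_j=2^j\ell^2/\delta$ and
\[\theta_j(k)=\big(1-|\log_2(k/(2K_j))|\big)^+,\qquad j\geq0.\]
The sum $\sum_j\theta_j(k)$ lies in $[0,1]$, and equals $1$ for $k\geq2K_0$. The sequence $w_k=v_k\theta_j(k)$ satisfies the assumptions of Theorem \ref{local} with $K=K_j$. Let $x_t=x$, or let $x_t=x\sqrt t$ with $|x|\leq\delta^{-1/2}$. Summing over $j$, and using Lemma \ref{lemN} and (\ref{bsum}), we obtain
\begin{align*}
\big|\E\big[v_N\{\one(Y\leq x_N)-\Phi(x_N/\sqrt N)\}\big]\big|&\leq\PP(N\leq2K_0)+C(\rho+D)\sum_{j\geq0}b_{K_j}\\
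&\leq5000\,\delta+C(\rho+D)/\sqrt m.
\end{align*}
With $x_t=x$ and $v_k=1$, this is the second inequality in (\ref{kol}). With $x_t=x\sqrt t$, it is (\ref{weighted}) for $|x|\leq\delta^{-1/2}$. For $x>\delta^{-1/2}$, the case already proved gives
\begin{align*}
\E\big|\one(Y\leq x\sqrt N)-\Phi(x)\big|&\leq\PP(Y>\delta^{-1/2}\sqrt N)+\Phi(-\delta^{-1/2})\\
&\leq2\Phi(-\delta^{-1/2})+C(\rho+D)/\sqrt m,
\end{align*}
and $\Phi(-\delta^{-1/2})\leq\delta$. The case $x<-\delta^{-1/2}$ is handled in the same way. This proves (\ref{weighted}), and hence the first inequality in (\ref{kol}).

For (\ref{wass}), let $h$ be $1$-Lipschitz and let $F$ be the function of Lemma \ref{lemW} below. Then $\E[h(S_N)]-\E[h(\sqrt NZ)]=\E[NF'-S_NF]$. We have $k|F''(s,k)|\leq2$ and $k|\nabla F(s,k)|\leq1/2$, so (\ref{steinid}) yields
\[\dW(S_N,\sqrt NZ)\leq2\E|X^*|+\E|X_N|+\tfrac12(\E|X_N|+1).\]
Dividing by $\sqrt m$ gives (\ref{wass}).\hfill$\Box$

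\medskip

\noindent\emph{Proof of Corollary \ref{coruni}.}
Take $V=|X|$. Then $\rho\leq\|X\|_\infty$ and we may take $D=\|X\|_\infty$, which gives the first bound. On $\{N>k\}$, monotonicity shows that $N-k$ is at most the value of the same rule for the sequence $\xi_{k+1},\xi_{k+2},\ldots$. By Wald's identity, on this event,
\[\E[V_N^3\,|\,\mathcal F_k]\leq\rho\,\E[N-k\,|\,\mathcal F_k]\leq\rho m.\]
So we may always take $D=(\rho m)^{1/3}$. This gives the second bound when $\rho\leq\sqrt m$, and otherwise that bound is trivial.

For the last assertion, fix $0<\epsilon<1$. Write $X=X^\flat+X^\sharp$, where both parts have mean zero, $X^\flat$ is bounded and $\|X^\sharp\|_2^2\leq\epsilon$. By (\ref{uni}), $S_N(X^\flat)/\sqrt N\to_d\|X^\flat\|_2Z$. Wald's second identity gives $\E[S_N(X^\sharp)^2]\leq\epsilon m$. Hence, by Lemma \ref{lemN},
\[\PP\big(|S_N(X^\sharp)|>\epsilon^{1/4}\sqrt N\big)\leq\PP(N\leq\epsilon^{1/4}m)+\PP\big(S_N(X^\sharp)^2>\epsilon^{3/4}m\big)\leq2\epsilon^{1/4}.\]
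Now let $\epsilon\to0$.\hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary \ref{corlap}.}
We may assume that $p>0$. The index $N'=\min\{i:\xi_i\in A_1\}$ is geometric with parameter $p$, and $N\leq N'$ by (\ref{mono}). Moreover,
\begin{equation}\label{mp}
\PP(N=N')=\PP(\xi_N\in A_1)=\sum_{k\geq1}\PP(N\geq k)p=mp.
\end{equation}
We use two elementary bounds. First, $\dK(pN',\mathcal E)\leq p$. Indeed, for $x\geq0$ and $j=\lfloor x/p\rfloor$, both $\ee^{-x}$ and $(1-p)^j$ lie in $[\ee^{-pj}-p,\ee^{-pj}]$. Second, $\dK(\mathcal E,\theta\mathcal E)\leq1-\theta$ for $0<\theta\leq1$, because $\ee^{-\theta y}\leq\theta\ee^{-y}+1-\theta$. Conditioning on $Z$, we deduce that
\[\dK(\sqrt{N/m}Z,\Lambda)\leq\dK(pN,mp\,\mathcal E)\leq2(1-mp)+p.\]
Since $p\leq1/m\leq\rho/\sqrt m$, the result follows from (\ref{kol}).\hfill$\Box$

\medskip

\noindent\emph{Proof of the optimality assertions in Remark \ref{remsharp}.}
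If $Y$ is integer-valued, its distribution function is constant on $[0,1)$. Hence, for any random variable $U$,
\begin{equation}\label{lattice}
\dK(Y,U)\geq\tfrac12\PP(0<U<1).
\end{equation}
For $U=\sqrt NZ$ the right-hand side is at least $c/\sqrt m$, because $\PP(N\leq2m)\geq1/2$.

Next, let $\xi=(\beta,\gamma)$, where $\beta$ is Bernoulli with parameter $p$ and $\gamma$ is an independent standard normal variable. Let $N$ be the first index with $\beta_i=1$, so that $m=1/p$. For $1\leq y\leq p^{-1/3}$, put
\[X=y(\beta-p)+\kappa\gamma,\qquad\kappa=\sqrt{1-y^2p(1-p)}.\]
With $V=|X|$ we have $\rho\leq27$, and we may take $D=y+1$. Given $N$, the sum $S_N$ is normal with mean $y(1-pN)$ and variance $\kappa^2N$. Let $p\to0$, allowing $y$ to depend on $p$. Then $\kappa\to1$, $y\sqrt p\to0$ and $pN\to_d\mathcal E$. The variables $(pN)^{\pm1/2}$ are uniformly integrable, since $\E[pN]=1$ and $\PP(pN\leq t)\leq t$. Therefore
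\[\frac12-\PP(S_N\leq0)\sim y\sqrt p\,\phi(0)\,\E\bigg[\frac{1-\mathcal E}{\sqrt{\mathcal E}}\bigg]=\frac y{\sqrt{8m}}.\]
Both distances in (\ref{kol}) are thus of exact order $D/\sqrt m$. The choice $y=m^{1/3}$ gives the order $m^{-1/6}$ with bounded third moments.\hfill$\Box$

\section{Proof of Theorem \ref{chain}}\label{sec4}

Let $0=t_0<t_1<\cdots$ be the times at which the chain visits $o$. The excursions $\xi_i=(M_k:t_{i-1}\leq k<t_i)$ are i.i.d. Since $t_k$ is the sum of the first $k$ excursion lengths,
\[L_n=\min\{k:t_k>n\}\]
is a monotone stopping rule. We say that $\xi_{L_s}$ \emph{straddles} the time $s$. This excursion is biased towards being long. The next lemma shows that the bias has a bounded effect on its visits to a fixed state, whatever the law of the return time.

\begin{lemma}\label{straddle}
For every state $b$ and every integer $s\geq0$, the expected number of visits to $b$ in the excursion straddling $s$ is at most $2/q_b$.
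\end{lemma}

\begin{proof}
The case $b=o$ is clear, so let $b\neq o$. By the strong Markov property, the visits after time $s$ contribute at most $1/q_b$.

Let $\Theta$ be the number of visits to $b$ in this excursion up to time $s$. Condition on the first hitting time of $b$. We may suppose that it is at most $s$, as otherwise $\Theta=0$. The subsequent excursions from $b$ are i.i.d., and each avoids $o$ with probability $1-q_b$. Let $N_b$ be the total number of visits to $b$ up to time $s$, so that $N_b-1$ of these excursions are complete at time $s$.

If $\Theta>j$, then $N_b>j$ and the last $j$ complete excursions from $b$ avoid $o$. For each $k>j$, the event $\{N_b=k\}$ is symmetric in the first $k-1$ excursions. We may therefore replace the last $j$ complete excursions by the first $j$ without changing the probability. Summing over $k$ gives $\PP(\Theta>j)\leq(1-q_b)^j$, and so $\E[\Theta]\leq1/q_b$.
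\end{proof}

\noindent\emph{Proof of Theorem \ref{chain}.}
Let $X$ and $V$ be the sums of $f/\sigma$ and $|f|/\sigma$ over an excursion. The number of visits to $b$ in an excursion has mean $\pi(b)$. It is stochastically dominated by a geometric variable with parameter $q_b$, whose third moment is at most $6/q_b^3$. By Minkowski's inequality, $\sigma$ is finite and
\[\E[X]=0,\qquad\E[X^2]=1,\qquad1\leq\rho\leq6\|f\|_*^3/\sigma^3.\]
Take $N=L_n$ and $Y=Y_n/\sigma$, so that $m=a_n$ and $|Y-S_N|\leq V_N$. On $\{N>k\}$, the conditional law of $\xi_N$ given $\mathcal F_k$ is that of the excursion straddling the time $n-t_k$ in a fresh copy of the chain. By Lemma \ref{straddle}, condition (\ref{defD}) holds with
\[D=2\|f\|_*/\sigma\leq C\|f\|_*^3/\sigma^3.\]
Inequality (\ref{chain1}) now follows from (\ref{kol}).

By (\ref{mp}), $1-mp$ is the probability that $\xi_N$ has length at most $n$. On that event the chain visits $o$ during $(n,2n]$. Given such a visit, the expected number of visits during $(n,3n]$ is at least $a_n$, by the strong Markov property. Hence $1-mp\leq(a_{3n}-a_n)/a_n$, and (\ref{chain2}) follows from Corollary \ref{corlap}.

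Every irreducible random walk on $\mathbb Z^2$ satisfies $\PP(M_k=o)=O(1/k)$ \cite[P7.6]{spitzer}. Thus $a_{3n}-a_n$ is bounded, and (\ref{chain2}) gives (\ref{plane}).

For simple random walk on $\mathbb Z$, $a_n$ is of order $\sqrt n$. D\"obler \cite{doblerhalf} proved that $\dK((L_n-1)/\sqrt n,|Z'|)=O(n^{-1/2})$ for even $n$. Since $L_{2j+1}=L_{2j}$, it follows that $\dK(L_n/\sqrt n,|Z'|)=O(n^{-1/2})$ for all $n$. Conditioning on $Z$ and using (\ref{chain1}), we obtain (\ref{line}).

Finally, if $f$ is integer-valued, the matching lower bounds follow from (\ref{lattice}) with $U=\sigma\sqrt{a_n}\Lambda$ and $U=\sigma n^{1/4}\sqrt{|Z'|}Z$.\hfill$\Box$

\section{The normal Stein equation with varying variance}\label{sec5}

The Stein equation for the $N(0,t)$ distribution is
\begin{equation}\label{steineq}
tF'(s,t)-sF(s,t)=h(s)-\E[h(\sqrt tZ)].
\end{equation}
Because of the last term in (\ref{steinid}), we need to know how its solution depends on $t$ as well as on $s$.

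\begin{lemma}\label{lemW}
If $h$ is $1$-Lipschitz, then (\ref{steineq}) has a solution with
\[|F|\leq1,\qquad|F'|\leq t^{-1/2},\qquad|F''|\leq2/t,\qquad|\partial_tF|\leq1/(2t).\]
\end{lemma}

\begin{proof}
We use the standard solution
\[F(s,t)=-\int_0^1\E\big[h'\big(us+\sqrt{t(1-u^2)}Z\big)\big]\dd u.\]
The first bound is immediate. The next two follow by rescaling from the case $t=1$, which is in \cite[Lemma 2.4]{cgs}. Differentiating the normal density with respect to its variance gives
\[\partial_tF(s,t)=-\frac1{2t}\int_0^1\E\big[(Z^2-1)h'\big(us+\sqrt{t(1-u^2)}Z\big)\big]\dd u,\]
and $\E|Z^2-1|=4\phi(1)<1$.
\end{proof}

For $t=1$ and the test function $\one(\cdot\leq z)$, the bounded solution of (\ref{steineq}) is
\[\Psi(r,z)=\frac{\Phi(r\wedge z)\{1-\Phi(r\vee z)\}}{\phi(r)}.\]
It is locally Lipschitz on $\R^2$ and smooth for $r\neq z$. It satisfies $0<\Psi\leq1$ and $|\partial_r\Psi|\leq1$ \cite[Lemma 2.3]{cgs}.

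\begin{lemma}\label{lemPsi}
For $r\neq z$,
\[\Xi(r,z):=\Psi+(1+|r|+|z|)\big(|\partial_r\Psi|+|\partial_z\Psi|\big)\leq C\big(1+|z|\ee^{-|z||r-z|/2}\big).\]
\end{lemma}

\begin{proof}
Since $\Psi(-r,-z)=\Psi(r,z)$, we may assume that $r<z$. Let
\[\mathcal M(r)=\frac{\Phi(r)}{\phi(r)}=\int_0^\infty\ee^{ry-y^2/2}\dd y.\]
Then $\partial_r\Psi=\Phi(-z)\mathcal M'(r)$ and $\partial_z\Psi=-\phi(z)\mathcal M(r)$.

If $r\leq0$, the integral formula gives $\mathcal M(r)+\mathcal M'(r)\leq C/(1+|r|)$. For $z\leq0$ we have $|z|\leq|r|$, and for $z>0$ we have $(1+z)(\Phi(-z)+\phi(z))\leq C$. In both cases $\Xi\leq C$.

If $0<r<z$, then $\mathcal M(r)\leq1/\phi(r)$ and $\mathcal M'(r)=1+r\mathcal M(r)\leq(1+z)/\phi(r)$. As $\Phi(-z)\leq C\phi(z)/(1+z)$, both derivatives are bounded in absolute value by $C\phi(z)/\phi(r)\leq C\ee^{-z(z-r)/2}$. The result follows.
\end{proof}

\begin{lemma}\label{lemK}
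Let $K$ and $x_t$ be as in Theorem \ref{local}, and let $h(y)=(2\ell)^{-1}\int_{-\ell}^\ell\one(y\leq u)\dd u$. The function
\[G(s,t)=\frac1{2\ell\sqrt t}\int_{-\ell}^\ell\Psi\bigg(\frac s{\sqrt t},\frac{x_t+u}{\sqrt t}\bigg)\dd u\]
satisfies $|G|\leq t^{-1/2}$, $|G'|\leq1/t$ and
\begin{equation}\label{Geq}
tG'(s,t)-sG(s,t)=h(s-x_t)-\E[h(\sqrt tZ-x_t)].
\end{equation}
Moreover, there is a probability measure $\nu$ on $\R$ such that, with $H(y)=K^{-1/2}+\ell^{-1}\nu([y-\ell,y+\ell])$, for every integer $k\in[K/2,4K]$,
\begin{align*}
|G''(s,k)|&\leq CK^{-1}H(s-x_k)\quad\text{for almost every }s,\\
|\nabla G(s,k)|&\leq CK^{-1}H(s-x_k)\quad\text{for every }s.
\end{align*}
\end{lemma}

\begin{proof}
The first assertions follow by rescaling and averaging over $u$. Equation (\ref{Geq}) shows that $G'(\cdot,t)$ is locally Lipschitz. Put
\[\lambda=1+|x_K|/\sqrt K,\qquad\eta=\lambda/(50\sqrt K).\]
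Let $\nu$ be the equal mixture of a point mass at $0$ and the law with density $\frac\eta2\ee^{-\eta|y|}$.

Let $t\in[k,k+1]\subset[K/2,5K]$ and $|u|\leq\ell$, and write $r=s/\sqrt t$ and $z=(x_t+u)/\sqrt t$. Since $|u|/\sqrt t\leq\sqrt2$, both choices of $x_t$ give
\[\lambda/5\leq1+|z|\leq3\lambda.\]
In particular, if $|z|\geq1$, then $|z||r-z|/2\geq\eta|s-x_t-u|$. We also have $\eta|x_t-x_k|\leq1$. This is trivial when $x_t=x$, and it follows from $K\geq\ell^2\max\{1,x^2\}$ when $x_t=x\sqrt t$. Lemma \ref{lemPsi} therefore gives
\[K^{-1/2}\,\Xi(r,z)\leq C\big(K^{-1/2}+\eta\,\ee^{-\eta|s-x_k-u|}\big).\]
On averaging over $u$, we obtain
\begin{equation}\label{avg}
\frac1{2\ell\sqrt K}\int_{-\ell}^\ell\Xi(r,z)\dd u\leq CH(s-x_k).
\end{equation}

Differentiating (\ref{Geq}) in $s$ at $t=k$ gives
\[kG''(s,k)=h'(s-x_k)+\frac1{2\ell\sqrt k}\int_{-\ell}^\ell(\Psi+r\,\partial_r\Psi)(r,z)\dd u.\]
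The atom of $\nu$ ensures that $|h'|\leq H$, so the bound on $G''$ follows from (\ref{avg}).

Lastly, fix $s$. For all but at most one value of $u$, the equation $r=z$ has at most one solution $t$. Away from that point,
\[\partial_t\big(t^{-1/2}\Psi(r,z)\big)=t^{-3/2}\Big(-\tfrac12\Psi-\tfrac12r\,\partial_r\Psi+(t\,\partial_tz)\,\partial_z\Psi\Big).\]
Here $t\,\partial_tz$ equals $-z/2$ when $x_t=x$, and equals $-u/(2\sqrt t)$ when $x_t=x\sqrt t$. In both cases the derivative is at most $t^{-3/2}\Xi(r,z)$ in absolute value. Integrating over $t\in[k,k+1]$ and $u\in[-\ell,\ell]$ and applying (\ref{avg}) gives the bound on $\nabla G$.
\end{proof}

\end{document}
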